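\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\greedy}{\mathsf{GREEDY}}
\newcommand{\nn}{\mathsf{NN}}
\newcommand{\ins}{\mathsf{INSERT}}
\newcommand{\mm}{\mathsf{MM}}
\newcommand{\tsp}{\mathsf{TSP}}
\newcommand{\med}{\mathsf{MEDIAN}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Random Shortest Paths: A Short Proof via Separated Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of a complete graph independent exponential weights and measure
distances along shortest paths. Bringmann, Engels, Manthey, and Rao proved that
this metric splits into few clusters of any prescribed diameter. They deduced
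constant expected approximation ratios for greedy matching and for the
nearest-neighbor and insertion heuristics for the traveling salesman problem.

We give a short, self-contained proof of these results, with explicit
constants. A one-line drift computation and the Cauchy--Schwarz inequality bound
the second moment of the largest number of vertices that are pairwise far apart.
This bound gives the clustering at once, and its integral controls all three
heuristics. No estimate of the diameter and no worst-case approximation ratio is
needed.
\end{abstract}

\section{Introduction}

Greedy rules for metric optimization problems can miss the optimum by a factor
that grows with the size of the instance, yet they tend to do well on typical
inputs. To study this outside Euclidean space, one needs a tractable random
metric. Karp and Steele~\cite{KS} suggested the shortest path metric of a
complete graph with independent random edge weights. Bringmann, Engels, Manthey,
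and Rao~\cite{BEMR} showed that several simple heuristics lose only a constant
factor on these \emph{random shortest path metrics}. The purpose of this note is
to simplify their proof.

\subsection{Known and Related Results}

The central result of Bringmann et al.\ is that, for every $\Delta\ge0$, the $n$
vertices can be partitioned into an expected number of $O(1+ne^{-n\Delta/5})$
clusters of diameter at most $6\Delta$ \cite[Lemma~3.9]{BEMR}. From it they
obtain expected cost $O(1)$ and expected approximation ratio $O(1)$ for greedy
matching, nearest neighbor, and every insertion heuristic
\cite[Theorems~4.1, 4.2, 4.4, and~4.6]{BEMR}.

Their proof estimates the distribution function of the distance to the $k$-th
closest vertex, derives a tail bound for the size of a ball, and clusters dense
and sparse vertices separately. Each heuristic is then analyzed scale by scale.
Large scales are cut off with Janson's tail bound for the diameter~\cite{Janson},
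and instances with an unusually cheap optimum are handled with worst-case
approximation ratios~\cite{RT,RSL}. Klootwijk, Manthey, and Visser~\cite{KMV}
follow the same plan for non-complete graphs and reduce $6\Delta$ to $4\Delta$.
Sparse graphs are treated by Klootwijk and Manthey~\cite{KM}.

Aldous~\cite{Aldous} bounds the length of the nearest-neighbor path in any finite
metric by an integral of covering numbers. Using a coupling with the Yule
process, he shows that this length is bounded in probability in the present
model. The underlying observation, that the long steps of a greedy algorithm
start at points far from each other, goes back to Rosenkrantz, Stearns, and
Lewis~\cite{RSL}. It also appears in the analysis of online Steiner
trees~\cite{IW} and in the work of Frieze and Pegden~\cite{FP}.

\subsection{Our Results}

Let $N(r)$ be the largest number of vertices with pairwise distances greater than
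$r$. Our proof rests on the inequality
\[
  \E\bigl((N(r)-1)^2\bigr)\le n^2e^{-nr/4}\qquad(r\ge0),
\]
which we have not found in earlier work (Lemma~\ref{lem:packing}). It immediately
gives a slightly stronger form of the clustering result
(Theorem~\ref{thm:cluster}) and, after one integration, the results for the three
heuristics (Theorems~\ref{thm:greedy}, \ref{thm:nn}, and~\ref{thm:insert}).

The form of the inequality accounts for the savings. It comes from the mean
\emph{reciprocal} size of a ball, so we need neither distribution functions nor a
distinction between dense and sparse vertices. It concerns $N(r)-1$, so it can be
integrated over all scales without a cut-off at the diameter. Finally, it bounds
a second moment, so Cauchy--Schwarz takes the place of the worst-case ratios.

The proof of the main results ends with Section~\ref{ssec:insert}. Bringmann et
al.\ prove two further theorems that do not rely on the clustering, one on the
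running-time of 2-opt and one on the $k$-median problem. For completeness, we add
short proofs of these as well (Theorems~\ref{thm:2opt} and~\ref{thm:median}).

\section{Model and Notation}

Let $V$ be a set of $n$ vertices. The edges $e$ of the complete graph on $V$
receive independent weights $w(e)\sim\Exp(1)$, where $\Exp(\lambda)$ is the
exponential distribution with rate $\lambda$. The distance $d(u,v)$ is the least
weight of a path from $u$ to $v$. We write $d(v,U)=\min_{u\in U}d(v,u)$ and
$B_t(v)=\{u\in V\mid d(u,v)\le t\}$.

A set is \emph{$r$-separated} if any two distinct vertices in it have distance
greater than $r$. Thus $N(r)\ge1$ is the largest size of an $r$-separated set.

The lengths, with respect to $d$, of a shortest perfect matching and a shortest
tour are $\mm$ and $\tsp$. Statements about matchings assume that $n$ is even.
For a random variable $Z$, let $\|Z\|_p=(\E|Z|^p)^{1/p}$. To obtain explicit
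constants, we assume $n\ge9$ in Section~\ref{sec:heuristics}.

\section{Structural Properties}

\subsection{Growth of a Ball}
\label{ssec:growth}

We recall the standard description of how a ball grows~\cite{DP,Janson}. Fix a
nonempty set $U\subseteq V$. Call $v$ \emph{reached} at time $t$ if $d(v,U)\le t$,
and let $K_t$ be the number of reached vertices. If $K_t=k$, then $k(n-k)$ edges
join a reached vertex $u$ to an unreached vertex $v$. About such an edge, the
history up to time $t$ reveals only that $w(\{u,v\})>t-d(u,U)$. By
memorylessness, the excesses over these thresholds are independent $\Exp(1)$
variables, and the smallest of them is the time until the next vertex is reached.
Hence $K_t$ is a Markov chain that starts at $|U|$ and jumps from $k$ to $k+1$ at
rate $k(n-k)$.

We apply to this chain the substitution that linearizes the logistic equation.

\begin{lemma}
\label{lem:ball}
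For all $v\in V$ and $t\ge0$, we have
$\displaystyle\E\Bigl(\frac{n}{|B_t(v)|}-1\Bigr)\le ne^{-nt/2}$.
\end{lemma}

\begin{proof}
Take $U=\{v\}$, so that $K_t=|B_t(v)|$, and let $f(k)=n/k-1$. For $1\le k\le n$,
\[
  k(n-k)\bigl(f(k+1)-f(k)\bigr)=-\frac{n(n-k)}{k+1}\le-\frac n2\,f(k).
\]
By the forward equation of the chain, $\frac{\mathrm d}{\mathrm dt}\E f(K_t)$ is
the expectation of the left-hand side at $k=K_t$. Thus
$\frac{\mathrm d}{\mathrm dt}\E f(K_t)\le-\frac n2\,\E f(K_t)$, and so
$\E f(K_t)\le f(1)e^{-nt/2}$.
\end{proof}

\subsection{Separated Sets and Clusters}

\begin{lemma}
\label{lem:packing}
For all $r\ge0$, we have $\|N(r)-1\|_2\le ne^{-nr/8}$.
\end{lemma}

\begin{proof}
Let $S$ be an $r$-separated set of size $N=N(r)$, and let $b_v=|B_{r/2}(v)|$. The
balls $B_{r/2}(v)$ with $v\in S$ are disjoint, so $\sum_{v\in S}b_v\le n$. By
Cauchy--Schwarz,
$N^2\le(\sum_{v\in S}b_v)(\sum_{v\in S}1/b_v)\le\sum_{v\in S}n/b_v$. Therefore,
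\[
  (N-1)^2\le N^2-N\le\sum_{v\in S}\Bigl(\frac n{b_v}-1\Bigr)
  \le\sum_{v\in V}\Bigl(\frac n{b_v}-1\Bigr).
\]
By Lemma~\ref{lem:ball}, the last sum has expectation at most $n^2e^{-nr/4}$.
\end{proof}

\begin{theorem}
\label{thm:cluster}
For every $\Delta\ge0$, the vertices can be partitioned into clusters of diameter
at most $4\Delta$ such that the expected number of clusters is at most
$1+ne^{-n\Delta/4}$.
\end{theorem}

\begin{proof}
Take a largest $2\Delta$-separated set $S$. By maximality, every vertex is within
distance $2\Delta$ of $S$. Assigning each vertex to a closest member of $S$ gives
$N(2\Delta)$ clusters of diameter at most $4\Delta$. Now apply
Lemma~\ref{lem:packing}.
\end{proof}

\section{Analysis of Heuristics}
\label{sec:heuristics}

\subsection{Bounds Common to All Three Heuristics}

We bound the heuristics from above and the optima from below in terms of
\[
  X=\int_0^\infty\bigl(N(r)-1\bigr)\,\mathrm dr
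  \qquad\text{and}\qquad
  M=\sum_{v\in V}m(v),
\]
where $m(v)$ is the least weight of an edge at $v$.

The first lemma is a variant of Aldous's integral bound
\cite[Proposition~1]{Aldous}. It holds for every outcome of the weights, so the
ordering in it may depend on them.

\begin{lemma}
\label{lem:order}
Let $v_1,\dots,v_n$ be any ordering of $V$, and let
$\rho_i=d(v_i,\{v_1,\dots,v_{i-1}\})$. Then $\sum_{i=2}^n\rho_i\le X$.
\end{lemma}

\begin{proof}
The set $\{v_1\}\cup\{v_i\mid i\ge2,\ \rho_i>r\}$ is $r$-separated. Hence at most
$N(r)-1$ of the numbers $\rho_2,\dots,\rho_n$ exceed $r$. Integrate over $r$.
\end{proof}

The second lemma uses a union bound over light edges, as does
\cite[Lemma~4.3]{BEMR}.

\begin{lemma}
\label{lem:lower}
We have $\mm\ge M/2$, $\tsp\ge M$, and $\|1/M\|_2\le19$.
\end{lemma}

\begin{proof}
Every other vertex has distance at least $m(v)$ from $v$. This gives the first two
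claims.

If $M\le x$, then at least $n/2$ vertices satisfy $m(v)\le2x/n$. Thus at least
$j=\lceil n/4\rceil\ge3$ edges have weight at most $2x/n$. Each of the fewer than
$n^2/2$ edges is this light with probability at most $2x/n$, so
\[
  \Prob(M\le x)\le\frac{(n^2/2)^j}{j!}\Bigl(\frac{2x}n\Bigr)^j
  \le\Bigl(\frac{enx}j\Bigr)^j\le(4ex)^j .
\]
Hence $\Prob(M\le x)\le\min\{1,(4ex)^3\}$, and
\[
  \E(M^{-2})\le\int_0^\infty\min\bigl\{1,(4e)^3y^{-3/2}\bigr\}\,\mathrm dy
  =3(4e)^2<19^2.\qedhere
\]
\end{proof}

Minkowski's integral inequality and Lemma~\ref{lem:packing} give
$\|X\|_2\le\int_0^\infty ne^{-nr/8}\,\mathrm dr=8$. With Cauchy--Schwarz, we
conclude that
\begin{equation}
\label{eq:main}
  \E(X)\le8
  \qquad\text{and}\qquad
  \E(X/M)\le\|X\|_2\,\|1/M\|_2\le152 .
\end{equation}
It remains only to choose an ordering for each heuristic.

\subsection{Greedy Matching}

The greedy heuristic repeatedly matches a closest pair of unmatched vertices. Let
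$\greedy$ be the length of the resulting perfect matching.

\begin{theorem}
\label{thm:greedy}
$\E(\greedy)\le8$ and $\E(\greedy/\mm)\le304$.
\end{theorem}

\begin{proof}
List the pairs from last to first as $\{v_1,v_2\},\{v_3,v_4\},\dots$ When
$\{v_{2i-1},v_{2i}\}$ is chosen, the unmatched vertices are $v_1,\dots,v_{2i}$, so
this pair has distance $\rho_{2i}$. Thus $\greedy\le X$ and
$\greedy/\mm\le2X/M$. Apply~\eqref{eq:main}.
\end{proof}

\subsection{Nearest Neighbor for the TSP}

The nearest-neighbor heuristic starts anywhere, always moves to a closest
unvisited vertex, and finally returns to its start. Let $\nn$ be the length of
this tour.

\begin{theorem}
\label{thm:nn}
$\E(\nn)\le16$ and $\E(\nn/\tsp)\le304$.
\end{theorem}

\begin{proof}
List the vertices from last visited to first visited. For $i\ge2$, the unvisited
vertices on leaving $v_i$ are $v_1,\dots,v_{i-1}$, so this step has length
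$\rho_i$. These steps sum to at most $X$. By the triangle inequality, the return
step is no longer than their sum. Thus $\nn\le2X$ and $\nn/\tsp\le2X/M$.
Apply~\eqref{eq:main}.
\end{proof}

\subsection{Insertion Heuristics for the TSP}
\label{ssec:insert}

An insertion heuristic starts with an optimal tour on some nonempty set of
vertices. It adds the other vertices one at a time, each at the cheapest position
in the current tour. A rule $R$, which may depend on all distances, selects the
initial set and the order of insertion. Let $\ins_R$ be the final length. As
in~\cite{BEMR,KMV}, all we use about the initial tour is that its length is at
most $\tsp$.

\begin{theorem}
\label{thm:insert}
For every rule $R$, we have $\E(\ins_R)\le32$ and $\E(\ins_R/\tsp)\le305$.
\end{theorem}

\begin{proof}
List the initial vertices first and the others in order of insertion. When $v_i$
is inserted, let $u$ be a closest vertex of the current tour, and let $u'$ be its
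successor. Placing $v_i$ between them costs
\[
  d(u,v_i)+d(v_i,u')-d(u,u')\le2d(u,v_i)=2\rho_i
\]
(this is \cite[Lemma~2]{RSL}), and the cheapest position costs no more. Thus
$\ins_R\le\tsp+2X$. Since $M\le\tsp\le\nn\le2X$, we get $\ins_R\le4X$ and
$\ins_R/\tsp\le1+2X/M$. Apply~\eqref{eq:main}.
\end{proof}

\subsection{Running-Time of 2-Opt}

A step of 2-opt replaces two edges $\{a,b\}$ and $\{a',b'\}$ of a tour by
$\{a,a'\}$ and $\{b,b'\}$, provided that the result is a shorter tour. Bringmann
et al.\ bound the expected number of steps by $O(n^8\log^3n)$
\cite[Theorem~4.7]{BEMR}, adapting a method of Englert, R\"oglin, and
V\"ocking~\cite{ERV}. The following proof is their argument in condensed form,
with Lemma~\ref{lem:packing} supplying the bound on the diameter.

\begin{theorem}
\label{thm:2opt}
The expected number of steps of 2-opt is $O(n^8\log^2n)$.
\end{theorem}

\begin{proof}
Consider the gain $g=d(a,b)+d(a',b')-d(a,a')-d(b,b')$ for four fixed vertices. If
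all weights except $w(e)$ are fixed, then each distance has the form
$\min\{c,c'+w(e)\}$. So $g$ is piecewise linear in $w(e)$, with at most five
pieces and integer slopes. Almost surely, shortest paths are unique, and then
$g=\sum_e\alpha_ew(e)$, where $\alpha_e$ is the slope of the piece containing
$w(e)$. Hence $g>0$ requires $\alpha_e\ne0$ for some $e$. On a piece with nonzero
slope, $0<g\le\eps$ confines $w(e)$ to an interval of length at most $\eps$, which
has probability at most $\eps$. By a union bound over quadruples, edges, and
pieces, the smallest positive gain $\gamma$ satisfies
$\Prob(\gamma\le\eps)\le5n^6\eps$.

Let $r=\frac4n\ln(n^2\cdot n!)=O(\log n)$. By Lemma~\ref{lem:packing}, the
diameter exceeds $r$ with probability $\Prob(N(r)\ge2)\le1/n!$. If it does not,
then $s$ steps are possible only if $\gamma\le nr/s$. There are never more than
$n!$ steps, so their expected number is at most
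$1+\sum_{s=1}^{n!}5n^7r/s=O(n^8\log^2n)$.
\end{proof}

\section{\boldmath $k$-Median}

For $U\subseteq V$, let $\cost(U)=\sum_{v\in V}d(v,U)$, and let $\med$ be the
least cost of a set of size $k$. The next theorem is \cite[Theorem~5.2]{BEMR}.
The distribution of $\cost(U)$, its reading as an order statistic, and the union
bound over $U$ come from that paper. The simplification is that one tail
bound,~\eqref{eq:median}, replaces the density computation and the three tail
estimates used there.

\begin{theorem}
\label{thm:median}
Let $U$ be a set of $k$ vertices chosen independently of the weights, and let
$L=\ln(n/k)$. If $k\le(1-\eps)n$ for a constant $\eps>0$, then
$\E(\cost(U)/\med)=O(1)$. If $L\ge12$, then
$\E(\cost(U)/\med)=1+O((\ln L)/L)$.
\end{theorem}

\begin{proof}
We may take $U$ to be fixed. By Section~\ref{ssec:growth},
$\cost(U)=\int_0^\infty(n-K_t)\,\mathrm dt$ is a sum of independent $\Exp(i)$
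variables, one for each $i=k,\dots,n-1$. Its mean is at most $L+1$ and its
variance is less than $2$. Thus $\|\cost(U)\|_2\le L+2$, and
\begin{equation}
\label{eq:cs}
  \E(\cost(U)/\med)\le(L+2)\,\|1/\med\|_2 .
\end{equation}
The same sum describes the time until $n-k$ out of $n-1$ independent $\Exp(1)$
clocks have rung. A union bound over these sets of clocks and over all $k$-sets
of vertices gives
\begin{equation}
\label{eq:median}
  \Prob(\med\le x)\le\binom nk^2(1-e^{-x})^{n-k}.
\end{equation}

Let $k\le(1-\eps)n$ and $n\ge5/\eps$. The right-hand side of~\eqref{eq:median} is
at most $4^nx^{n-k}\le(cx)^{n-k}$ with $c=4^{1/\eps}$. Hence
$\Prob(\med\le x)\le\min\{1,(cx)^5\}$. Integrating as in Lemma~\ref{lem:lower}
yields $\E(\med^{-4})\le5c^4$. By~\eqref{eq:cs}, this settles the case $L<12$.

If $L\ge12$, we can take $\eps=1/2$. Let $x=L-\ln(16L)\ge L/2$, so that
$e^{-x}=16Lk/n$. Using $\binom nk\le(en/k)^k$ in~\eqref{eq:median}, we get
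$\Prob(\med\le x)\le e^{2k(L+1)-8kL}\le e^{-4L}$. By H\"older's inequality,
\[
  \|1/\med\|_2\le\frac1x+\|1/\med\|_4\cdot\Prob(\med\le x)^{1/4}
  =\frac1x+O(e^{-L}).
\]
Now~\eqref{eq:cs} gives the bound $1+O((\ln L)/L)$, which is also $O(1)$.
\end{proof}

\section{Concluding Remarks}

\subsection{Other Graphs}

Lemma~\ref{lem:ball} needs only a lower bound on the rate at which a ball grows.
Suppose that the complete graph is replaced by a graph in which at least
$\alpha k(n-k)$ edges leave every set of $k$ vertices, as in~\cite{KMV}. The set
of reached vertices is still a Markov chain, and $f$ is decreasing, so the same
computation gives the bound $ne^{-\alpha nt/2}$. Theorem~\ref{thm:cluster} then
holds with $1+ne^{-\alpha n\Delta/4}$ clusters.

\subsection{Open Problems}

We have not tried to optimize the constants. Aldous's simulations~\cite{Aldous}
suggest that $\E(\nn)$ is a little above $2$, and our method does not show that
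it converges. The method also says nothing about the approximation ratio of
2-opt, which Bringmann et al.\ pose as a problem.

\end{document}
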